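\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Prescribing postsingular dynamics]{Prescribing Postsingular Dynamics by Composing Quadratic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bishop and Lazebnik \cite{BL} that every self-map of a discrete planar set becomes, after a small perturbation, the postsingular dynamics of a transcendental meromorphic function. The function is an elliptic function composed with a limit of compositions of quadratic polynomials. The proof uses elementary estimates and Tychonoff's fixpoint theorem, and no quasiconformal maps.
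\end{abstract}

\maketitle

\section{Introduction}

Let $f:\C\to\Chat$ be meromorphic. An \emph{asymptotic value} of $f$ is a limit of $f$ along a curve tending to $\infty$. The closure of the set of critical and asymptotic values is the \emph{singular set} $S(f)$, and the closure of $\bigcup_{n\geq0}f^n(S(f))$ is the \emph{postsingular set} $P(f)$. We prove the following.

\begin{thm}\label{main}
Suppose $S\subset\C$ has at least three points and no accumulation point in $\C$. For every map $h:S\to S$ and every $\varepsilon>0$ there are a transcendental meromorphic function $f:\C\to\Chat$ without asymptotic values and a bijection $\psi:S\to P(f)$ such that
\[
f(\psi(s))=\psi(h(s))\quad\text{and}\quad|\psi(s)-s|\leq\frac{\varepsilon}{1+|s|}\qquad\text{for all }s\in S.
\]
\end{thm}

\noindent This contains the main theorem of Bishop and Lazebnik \cite{BL}, which assumes $|S|\geq4$ and asks that $|\psi(s)-s|$ be at most $\varepsilon$ and tend to $0$ as $s\to\infty$. When $S$ is infinite, $P(f)$ necessarily accumulates at $\infty$; as in their statement, this limit point is not counted. For our $f$, the point $\infty$ is neither a critical nor an asymptotic value.

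The first result of this kind, for finite sets and rational maps, was proved by DeMarco, Koch and McMullen \cite{DKM} by iteration on Teichm\"uller space. The proof in \cite{BL} builds an infinite graph around $S$, applies a meromorphic version of Bishop's Folding Theorem \cite{Bis}, and estimates the area on which the resulting map fails to be holomorphic. Bishop, Lazebnik and Urba\'nski \cite{BLU} later treated arbitrary domains by quasiconformally deforming the Belyi function of a fine equilateral triangulation. They measure the perturbation spherically, so their theorem does not assert that $|\psi(s)-s|\to0$. Both \cite{BL} and \cite{BLU} obtain $f$ from the measurable Riemann mapping theorem, and must control the correction map and its dependence on parameters. Here $f$ is given by a formula, and none of these steps is needed.

Let us sketch the argument. After adding some points, list $S$ as $s_1,s_2,\dots$ by increasing modulus. Consider the polynomials
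\[
V_1(z)=z^m,\qquad V_{n+1}=V_n\cdot(V_n-2c_n).
\]
For suitable $c_n$, constant multiples of $V_n$ converge to an entire function $g$ (Section \ref{family}). The $n^{\textrm{th}}$ step creates new critical points, namely the solutions of $V_n=c_n$. There are so many that one of them, $w_n$, is very close to $s_n$ (Section \ref{points}). Yet they all share \emph{one} critical value. This value is huge, so a tiny relative change of $c_n$ moves it a long way, and a fixpoint argument lets us prescribe all these values modulo $\Z$ (Section \ref{values}). An elliptic function of period $1$ ignores the integers, and sends each $g(w_n)$ to the point $w_k$ dictated by $h$ (Section \ref{conclusion}).

Apart from textbook function theory, we use only the following case of Tychonoff's theorem \cite{Tyc}.

\begin{thm}\label{tychonoff}
Let $X$ be a countable product of closed Euclidean discs, with the product topology. Then every continuous map $X\to X$ has a fixpoint.
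\end{thm}

Several ideas are borrowed. From \cite{BL} we take the use of Theorem \ref{tychonoff}, the plan of making the perturbed points critical, and the auxiliary points that make $h$ onto. A function with three critical values and no asymptotic values is also the starting point of \cite{BLU}, and absorbing critical values with a periodic outer function is a familiar device. Entire functions that resemble monomials of increasing degree in successive annuli appear in Baker's work \cite{Bak}; Burkart and Lazebnik \cite{BuL} build such functions with known singular values by quasiconformal surgery. The limit defining $g$ is a non-autonomous form of Koenigs' linearizing map (for other entire limits of forward compositions, see \cite{Pat}). Boc Thaler \cite{BT} prescribes singular sets using infinite compositions of exponentials, taken in the opposite order.

Bishop and Lazebnik ask whether $\psi$ can always be the identity. Our argument does not decide this.

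\section{A Family of Entire Functions}\label{family}

In Sections \ref{family}--\ref{values} we fix an integer $m\geq2$ and a sequence $(s_n)_{n\geq1}$ in $\C$ with
\begin{equation}\label{sequence}
0<|s_1|\leq|s_2|\leq\cdots,\qquad|s_n|\to\infty,\qquad|s_n|\leq n.
\end{equation}
Logarithms, square roots and fractional powers denote principal branches. Put
\[
d_n=2^{n-1}m,\qquad\delta_n=10^{-n},\qquad A_n=\delta_{n+2}^2|s_n|^{d_n},\qquad r_n=A_n^{1/d_n}.
\]
The factor $\delta_{n+2}^2$ separates the radii $r_n$ without moving them much. Indeed, since $(2n+4)/d_n\leq3$ and $\delta_{n+2}^2/\delta_{n+3}=\delta_{n+1}$,
\begin{equation}\label{gap}
10^{-3}|s_n|\leq r_n\leq|s_n|,\qquad
\Big(\frac{r_n}{r_{n+1}}\Big)^{d_n}=\frac{A_n}{\sqrt{A_{n+1}}}\leq\delta_{n+1}.
\end{equation}

Our parameter space is the product of discs
\[
X=\{x=(x_n)_{n\geq1}: x_n\in\C,\ |x_n|\leq\delta_n\}.
\]
Given $x\in X$, let $c_n=A_ne^{x_n}$, so that $A_n/2\leq|c_n|\leq2A_n$, and define
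\[
V_1(z)=z^m,\qquad V_{n+1}=V_n\cdot(V_n-2c_n),\qquad U_n=V_n/c_n.
\]
Thus $V_n$ is a monic polynomial of degree $d_n$. Let $K_n$ be the compact set $\{z:|U_n(z)|\leq1\}$.

\begin{lem}\label{trap}
On $K_n$ we have $|U_j|\leq\delta_j$ for all $j>n$. Moreover, $K_n$ contains the disc $\{|z|\leq r_n/3\}$.
\end{lem}

\begin{proof}
We have $U_{n+1}=(c_n^2/c_{n+1})\,U_n(U_n-2)$, and $|c_n^2/c_{n+1}|\leq8\delta_{n+1}^2$ by \eqref{gap}. Hence $|U_{n+1}|\leq24\delta_{n+1}^2\leq\delta_{n+1}$ on $K_n$. In particular $K_n\subset K_{n+1}$, and the first claim follows.

If $z\notin K_n$, then for every $j\leq n$ we have $|V_j(z)|>|c_j|$, and so $3|V_{j+1}(z)|\leq(3|V_j(z)|)^2$. Therefore
\[
r_n^{d_n}=A_n<3|V_n(z)|\leq(3|z|^m)^{2^{n-1}}\leq(3|z|)^{d_n}.\qedhere
\]
\end{proof}

Since $V_{j+1}=-2A_je^{x_j}(1-U_j/2)V_j$ and $r_n\to\infty$, Lemma \ref{trap} shows that
\begin{equation}\label{defg}
g_x(z):=\lim_{n\to\infty}\frac{V_{n+1}(z)}{(-2A_1)\cdots(-2A_n)}
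=z^m\prod_{j=1}^\infty e^{x_j}\Big(1-\frac{U_j(z)}2\Big)
\end{equation}
converges locally uniformly to an entire function. Split the product after its $n^{\textrm{th}}$ factor and use $V_{n+1}=-c_n^2U_n(2-U_n)$. This gives
\begin{equation}\label{local}
g_x=Y_n\,U_n(2-U_n)\exp(2x_n+\rho_n)\qquad\text{on }K_n,
\end{equation}
where
\[
Y_n=\frac{-A_n^2}{(-2A_1)\cdots(-2A_n)},\qquad
\rho_n(x,z)=\sum_{j>n}\Big(x_j+\log\Big(1-\frac{U_j(z)}2\Big)\Big).
\]
The numbers $Y_n$ are real, nonzero and independent of $x$. Since $|\log(1+u)|\leq2|u|$ for $|u|\leq1/2$, the $j^{\textrm{th}}$ term of $\rho_n$ has modulus at most $2\delta_j$ on $K_n$. From this and \eqref{gap},
\begin{equation}\label{bounds}
|\rho_n|\leq\delta_n\ \text{ on }K_n,\qquad
\Big|\frac{Y_{n+1}}{Y_n}\Big|=\frac{A_{n+1}}{2A_n^2}\geq100.
\end{equation}

\begin{lem}\label{singular}
For every $x\in X$:
\begin{enumerate}
\item The critical points of $g_x$ are $0$ and the points of the sets $\{U_n=1\}$, $n\geq1$.
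\item $g_x(0)=0$, and $g_x$ is constant on each set $\{U_n=1\}$.
\item $g_x$ is unbounded on every curve tending to $\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $V_{j+1}'=-2A_je^{x_j}(1-U_j)V_j'$, so differentiating the limit in \eqref{defg} gives
\[
g_x'(z)=mz^{m-1}\prod_{j=1}^\infty e^{x_j}(1-U_j(z)).
\]
The product converges absolutely, which proves (1). The value of $U_n$ at a point determines the values there of all $V_j$ with $j\geq n$, and hence that of $g_x$. This gives (2).

A curve tending to $\infty$ starts inside $K_n$ for all large $n$, and must leave it. So it contains a point where $|U_n|=1$. At that point $|g_x|\geq|Y_n|/e$ by \eqref{local} and \eqref{bounds}. Since $|Y_n|\to\infty$, (3) follows.
\end{proof}

\section{Locating the Critical Points}\label{points}

We now solve $V_n=c_n$ by taking successive square roots. In this section $C$ denotes various absolute constants.

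\begin{lem}\label{locate}
There are continuous functions $w_n:X\to\C$ such that, for every $x\in X$, the points $w_1(x),w_2(x),\dots$ are distinct and satisfy
\[
U_n(w_n(x))=1,\qquad|w_n(x)-s_n|\leq\frac{C}{m|s_n|}.
\]
\end{lem}

\begin{proof}
Fix $n$, and let $a$ be a solution of $a^{d_n}=A_n$ nearest to $s_n$. Then $|a|=r_n$, and comparing moduli and arguments gives
\begin{equation}\label{root}
|a-s_n|\leq|s_n|\,\frac{(2n+4)\log10+\pi}{2^{n-1}m}\leq\frac{C}{m|s_n|},
\end{equation}
because $|s_n|\leq n$. For $1\leq j<n$ put $\gamma_j=c_j/a^{d_j}$. By \eqref{gap},
\[
|\gamma_j|\leq2\Big(\frac{r_j}{r_{j+1}}\Big)^{d_j}\Big(\frac{r_{j+1}}{r_n}\Big)^{d_j}
\leq2\delta_{j+1}\Big(\frac{r_{j+1}}{r_n}\Big)^2.
\]
Since $|e^{x_n}-1|\leq2\delta_n$, and $r_j\leq\min(r_n,j)$ for $j\leq n$, it follows that
\begin{equation}\label{eta}
\eta:=|e^{x_n}-1|+2\sum_{j<n}|\gamma_j|
\leq6\sum_{j\leq n}\delta_j\Big(\frac{r_j}{r_n}\Big)^2
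\leq\min\Big(\frac23,\frac{C}{r_n^2}\Big).
\end{equation}
Now define
\[
\xi_n=e^{x_n},\qquad
\xi_j=\gamma_j+\sqrt{\gamma_j^2+\xi_{j+1}}\quad(j=n-1,\dots,1),\qquad
w_n=a\,\xi_1^{1/m}.
\]
The inequality $|\sqrt\zeta-1|\leq|\zeta-1|$ gives $|\xi_j-1|\leq|\xi_{j+1}-1|+2|\gamma_j|$. By downward induction, all the $\xi_j$ and all the radicands lie within $\eta\leq2/3$ of $1$. So the roots are well defined, and $w_n$ is continuous in $x$.

As $\xi_j(\xi_j-2\gamma_j)=\xi_{j+1}$, upward induction gives $V_j(w_n)=a^{d_j}\xi_j$ for $j\leq n$. In particular $V_n(w_n)=c_n$, that is, $U_n(w_n)=1$. The derivative of $\xi^{1/m}$ has modulus at most $3/m$ on $\{|\xi-1|\leq2/3\}$, so by \eqref{eta} and \eqref{gap},
\[
|w_n-a|\leq\frac{3r_n\eta}{m}\leq\frac{C}{m|s_n|}.
\]
Together with \eqref{root}, this is the required estimate. Finally, if $j>n$ then $|U_j(w_n)|<1$ by Lemma \ref{trap}, so $w_n\neq w_j$.
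\end{proof}

\section{A Fixpoint for the Critical Values}\label{values}

After scaling $g_x$, we can prescribe its nonzero critical values modulo $\Z$, even when the targets depend on $x$.

\begin{lem}\label{fixpoint}
Let $t_n:X\to\C$ be continuous functions with $|t_n|\leq Tn$ for some constant $T$ and all $n\geq1$. Then there are $N>0$ and $x\in X$ such that
\[
Ng_x(w_n(x))-t_n(x)\in\Z\qquad\text{for all }n\geq1.
\]
\end{lem}

\begin{proof}
By \eqref{bounds} we can choose $N$ so large that $1+Tn\leq N|Y_n|\delta_n/2$ for all $n$. Let $k_n$ be an integer nearest to the real number $NY_n$, and define
\[
\Phi_n(x)=\frac12\Big(\log\frac{k_n+t_n(x)}{NY_n}-\rho_n(x,w_n(x))\Big).
\]
The quotient is within $\delta_n/2$ of $1$, so its logarithm is continuous and has modulus at most $\delta_n$. Since $w_n(x)\in K_n$, the term $\rho_n(x,w_n(x))$ is a uniformly convergent series of continuous functions of $x$, and it too has modulus at most $\delta_n$. Thus $\Phi=(\Phi_n)$ maps $X$ continuously into itself. By Theorem \ref{tychonoff} it has a fixpoint $x$, and then \eqref{local} gives
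\[
Ng_x(w_n(x))=NY_n\exp\big(2x_n+\rho_n(x,w_n(x))\big)=k_n+t_n(x).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{conclusion}

\emph{The sequence.} Conjugating by a translation, and decreasing $\varepsilon$ accordingly, we may assume that $S$ contains no integer. Let $S'=S\cup\{1,2,3,\dots\}$. Since $S$ is countable, $h$ extends to a map of $S'$ \emph{onto} $S$. List $S'$ as $s_1,s_2,\dots$ in order of nondecreasing modulus. The added integers ensure that \eqref{sequence} holds. For $x\in X$ define $\psi_x(s_n)=w_n(x)$. By Lemma \ref{locate}, $\psi_x$ is injective, and for all large $m$
\begin{equation}\label{close}
|\psi_x(s)-s|\leq\frac{C}{m|s|}\leq\frac{\varepsilon}{1+|s|}\qquad(s\in S',\ x\in X).
\end{equation}

\emph{The elliptic function.} The Weierstrass function of $\Z+i\Z$ satisfies $(\wp')^2=4\wp(\wp^2-e_1^2)$ with $e_1\neq0$, so the critical values of $\wp^2$ are $0$, $e_1^2$ and $\infty$. Fix a three-point set $B\subset S$. Following $\wp^2$ by a M\"obius map, we get an elliptic function $E$ with periods $1$ and $i$ whose set of critical values is $B$, and with $E(0)\in B$.

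The function $E$ maps $\C$ onto $\Chat$, and the compact set $(S\setminus B)\cup\{\infty\}$ contains none of its critical values. So this set is covered by finitely many open sets, each carrying a bounded holomorphic branch of $E^{-1}$. Hence there are $\kappa,T>0$ such that each $s\in S\setminus B$ has a branch $\tau_s$ of $E^{-1}$, with $|\tau_s|\leq T$, on the spherical disc of radius $\kappa$ about $s$. For $s\in B$ we define $\tau_s$ only at the point $s$, as any preimage of $s$ under $E$, and enlarge $T$ if necessary.

\emph{The targets.} Let $M_x$ be the M\"obius map that agrees with $\psi_x$ on $B$. It depends continuously on $x$. By \eqref{close}, as $m\to\infty$ the maps $M_x^{-1}$ tend to the identity, uniformly on $\Chat$ and in $x$. Fix $m$ so large that \eqref{close} holds and that $M_x^{-1}(\psi_x(s))$ has spherical distance less than $\kappa$ from $s$, for all $s\in S$ and $x\in X$. For $s\in B$ this point equals $s$. We may therefore define
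\[
t_n(x)=\tau_s\big(M_x^{-1}(\psi_x(s))\big),\qquad\text{where }s=h(s_n).
\]
These functions are continuous and bounded by $T$. Take $N$ and $x$ from Lemma \ref{fixpoint}, and set
\[
f(z)=M_x\big(E(Ng_x(z))\big),\qquad\psi=\psi_x.
\]
Since $E$ has period $1$,
\begin{equation}\label{conjugacy}
f(\psi(s_n))=M_x\big(E(t_n(x))\big)=\psi(h(s_n))\qquad\text{for all }n.
\end{equation}

\emph{The singular values.} The meromorphic function $f$ is nonconstant and has infinitely many critical points $\psi(s_n)$, so it is transcendental. By the chain rule and Lemma \ref{singular}, each of its critical values either lies in $M_x(B)=\psi(B)$, which includes $f(0)$, or is one of the values $f(\psi(s_n))$. By \eqref{conjugacy} and $h(S')=S$, the set of critical values is exactly $\psi(S)$.

Suppose $f$ has an asymptotic value. Then $E(Ng_x(z))$ tends to some $\alpha\in\Chat$ along a curve tending to $\infty$. Choose a translate $\Gamma$ of the grid of lines $\{\operatorname{Re}z\in\Z\}\cup\{\operatorname{Im}z\in\Z\}$ that misses the countable set $E^{-1}(\alpha)$. The set $E(\Gamma)$ is compact by periodicity, and omits $\alpha$. So along the curve $Ng_x$ eventually avoids $\Gamma$, and stays in a single square. This contradicts Lemma \ref{singular}(3).

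The set $\psi(S)$ is closed in $\C$ by \eqref{close}, and $f$ maps it into itself by \eqref{conjugacy}. Hence $P(f)=S(f)=\psi(S)$, and $f$ and $\psi|_S$ have all the required properties. \qed

\begin{rem}
The same proof gives a transcendental \emph{entire} $f$ whenever $|S|\geq2$, provided that the asymptotic value $\infty$ is disregarded, as is usual for entire functions. Take $B=\{p,q\}\subset S$, let $M_x$ be affine, and let
\[
E(z)=\frac{p+q}2+\frac{p-q}2\cos2\pi z.
\]
For $s\in S\setminus B$, choose $\tau_s$ on the Euclidean disc of radius $\frac12\operatorname{dist}(s,B)$ about $s$. This radius is comparable to $1+|s|$, so for large $m$ all the $t_n$ are defined. Put $\tau_p(p)=0$ and $\tau_q(q)=1/2$.

Each $\tau_s$ has a finite bound $T_s$, but these bounds are no longer uniform. So before listing $S'$, add to it, for each $s\in S'$, a finite set of more than $T_{h(s)}$ new points in $\{|s|/2<|z|<|s|\}$, and let $h$ send the new points to $p$. Then \eqref{sequence} still holds and $|t_n|\leq n$, so Lemma \ref{fixpoint} applies. Finally, the grid argument excludes finite asymptotic values: $E(\Gamma)$ is closed in $\C$, because $E$ has period $1$ and tends to $\infty$ as $|\operatorname{Im}z|\to\infty$.
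\end{rem}

\end{document}
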